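\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ts}{t_{\mathfrak s}}
\newcommand{\Mf}{M_{\mathfrak f}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Horizon-Free Approximation of the Probability Distribution\\ of a Markov Process by Finite Abstractions}
\author{Claude}
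\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A discrete-time Markov process with a Lipschitz transition density can be abstracted as a Markov chain on the cells of a partition. The known bounds on the error in the state density grow with time, unless the dynamics are restricted. We remove this growth, with no restriction on the dynamics, by choosing the transition probabilities differently. On a bounded region, with Lipschitz constant $\lambda$ and cells of diameter $\delta$, a chain with one state per cell has error $O(\delta)$ at all times. Adding a number of states that does not depend on $\delta$ brings the error down to $(1+\epsilon)\lambda\delta$ and confines it to an interval of asymptotically optimal length. The process may be reducible, periodic or arbitrarily slow to mix. On $\R^d$, abstractions that are accurate in total variation at all times exist if and only if the state distributions are tight, and their size can be bounded in terms of $d$, $\lambda$, the accuracy and the tails. We also obtain horizon-free bounds for higher-order schemes and for probabilistic invariance. The main tool is the construction of an asymptotic inverse, itself a Markov kernel, for any Markov kernel with bounded density on a finite measure space.
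\end{abstract}

\section{Introduction}

Finite abstractions make stochastic systems with continuous states accessible to probabilistic model checkers. Their value depends on a bound for the error that they introduce, and this bound usually deteriorates with the time horizon. A longer horizon then calls for a finer partition and a larger model.

Esmaeil Zadeh Soudjani and Abate \cite{SA15} studied this error for the state density. Let the transition density $\ts(\bar s|s)$ be $\lambda$-Lipschitz in $\bar s$. They truncate the state space, divide it into cells of diameter $\delta$, and average the transition probabilities over the cells. When the chain is initialised at time $1$, their main result \cite[Theorem 4.2]{SA15} bounds the distance between the density $\pi_t$ and its piecewise constant approximation $\psi_t$ by
\begin{equation}\label{eq:old}
\|\pi_t-\psi_t\|_\infty\le\varepsilon_t+(1+\Mf+\dots+\Mf^{t-1})\,\lambda\delta,
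\qquad \Mf=\sup_{\bar s}\int\ts(\bar s|s)\,ds ,
\end{equation}
where $\varepsilon_t$ accounts for the truncation. The bound is exponential in $t$ when $\Mf>1$, as it is for stable linear systems. The higher-order bounds in \cite[Theorem 5.1]{SA15} have the same form.

Propagating errors in total variation gives growth that is linear in $t$. See \cite{MS24} for aggregation of finite chains, \cite{FPLL24} for mixture approximations, and \cite{S26} for a recent gridding bound. The convergence theory for uncertain abstractions in \cite{GL26} also concerns finite horizons. Guarantees for all times, or for the stationary law, are known under ergodicity \cite{Mit05,ADD11,HL19,GZ25} or contraction \cite{FAML25}; where they are quantitative, the constants depend on the rate of mixing or contraction. Closest in aim to this article is the work of Fornace and Lindsey \cite{FL25}. They compress finite reversible chains in continuous time without using a spectral gap, with spectral and nuclear norm errors controlled by a Nystr\"om error divided by $t$.

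We show that the Lipschitz condition is enough for a bound that does not depend on time. The averaged chain of \cite{SA15} admits no such bound (Example~\ref{ex:wells}), so its transition probabilities have to be changed. With the same states, initialisation and formula for $\psi_t$, the geometric sum in \eqref{eq:old} can be replaced by a constant (Theorem~\ref{thm:same}). With boundedly many further states it can be replaced by $1+\epsilon$ (Theorem~\ref{thm:sharp} and Corollary~\ref{cor:sharp}). Thus, on fine partitions, approximating the whole evolution takes essentially no more states than approximating one step. The truncation error need not accumulate either: only the probability of being outside the truncated region at a single time matters, even if the process leaves that region infinitely often.

Our construction starts from regenerative splitting \cite{AN78,Num78} and the censored chain \cite{ZL96}; minorising step kernels also appear in \cite{HL19}. The new ingredient is a Markov kernel that corrects the clock of the censored chain. The results concern the existence and size of abstractions. We make no claim about the numerical cost of finding them, since transitions of arbitrarily small probability matter over an unbounded horizon.

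Section~\ref{sec:model} fixes the model and Section~\ref{sec:inverse} presents the main tool. Section~\ref{sec:abs} contains the error bounds and their sharpness. Sections~\ref{sec:tight}, \ref{sec:high} and \ref{sec:safe} treat unbounded spaces, higher-order schemes and invariance. Proofs are collected in Appendix~\ref{app}.

We write $\N=\{1,2,\dots\}$ and $\N_n=\{1,\dots,n\}$. The letter $C$ denotes absolute constants, which may change from line to line.

\section{Models, Preliminaries, and Goals}\label{sec:model}

Let $\cS$ be a separable metric space with a $\sigma$-finite Borel measure $\cL$, which is Lebesgue measure when $\cS\subset\R^d$. The process has initial law $\pi_0$ and kernel $K(s,d\bar s)=\ts(\bar s|s)\cL(d\bar s)$, with $\ts$ jointly measurable. Both may have total mass less than one. For $t\ge1$ the law $\pi_t=\pi_0K^t$ has the density $\pi_t(\bar s)=\int\ts(\bar s|s)\pi_{t-1}(ds)$, denoted by the same symbol.

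A kernel $A$ maps a measure $\nu$ to $\nu A$ and a function $f$ to $Af$. Its norm $\|A\|$ is the operator norm on bounded measurable functions, that is, the supremum of the total variation norms of its rows. The total mass of a non-negative measure or vector $\nu$ is $|\nu|$.

Fix a bounded Borel set $\Upsilon\subset\cS$ of finite volume $V=\cL(\Upsilon)$. Partition it into cells $\cA_1,\dots,\cA_n$ of positive volume and diameter at most $\delta$.

\begin{asm}\label{asm}
For every $s\in\cS$, the function $\ts(\cdot|s)$ is $\lambda$-Lipschitz on $\Upsilon$.
\end{asm}

Let $B$ be an upper bound for $\ts(\bar s|s)$ over $s\in\cS$ and $\bar s\in\Upsilon$. This is not a further hypothesis: the mean of $\ts(\cdot|s)$ on $\Upsilon$ is at most $1/V$, so $B=1/V+\lambda\diam\Upsilon$ always works. Put
\[
m=1+BV,\qquad \tau_t=\max_{1\le u\le t}\pi_u(\cS\setminus\Upsilon).
\]

\begin{defi}
An \emph{abstraction} is a time-homogeneous Markov chain whose states are the $n$ cells, finitely many auxiliary states (possibly none), and one absorbing state. It is specified by its sub-stochastic matrix $P$ on the non-absorbing states and by its distribution $p_1$ on those states at time $1$. It defines
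\[
p_t=p_1P^{t-1},\qquad \psi_t=\sum_{j=1}^n\frac{p_t(j)}{\cL(\cA_j)}\one_{\cA_j},\qquad t\in\N .
\]
\end{defi}

The truncated densities $\mu_t$ of \cite{SA15} are obtained by replacing $\ts(\bar s|s)$ with $\one_\Upsilon(\bar s)\ts(\bar s|s)$, and $\pi_0$ with a restriction $\mu_0$ carried by $\Upsilon$. The term $\varepsilon_t$ in \eqref{eq:old} bounds $\|\pi_t-\mu_t\|_\infty$, and the other term bounds $\|\mu_t-\psi_t\|_\infty$. Since we allow loss of mass, the results of Section~\ref{sec:abs} apply to $\mu_t$, with $\tau_t=0$. If $\cS=\Upsilon$, we may of course take $\mu_t=\pi_t$.

Our goal is to bound $\sup_t\|\pi_t-\psi_t\|_\infty$. The following running example shows that averaging does not achieve it.

\begin{exa}\label{ex:wells}
Let $\cS=\Upsilon=[0,1]$, and let $g_-$ and $g_+$ be the symmetric tent densities of height $4$ on $[0,\frac12]$ and $[\frac12,1]$. Set $\ts(\cdot|s)=g_-$ for $s<\frac12$ and $\ts(\cdot|s)=g_+$ otherwise, so that $\lambda=16$. If the process starts at $0$, then $\pi_t=g_-$ for all $t\ge1$.

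Take $n\ge5$ equal cells with $n$ odd, and the averaged probabilities $P_{ij}=\cL(\cA_i)^{-1}\int_{\cA_i}K(s,\cA_j)\,ds$. The middle cell receives mass $2\delta^2$ at each step and passes half of it to the wrong side. Hence $\psi_t$ is the cellwise average of $(1-a_t)g_-+a_tg_+$, where $a_t=\frac12(1-(1-2\delta^2)^{t-1})$. Evaluation at $\frac14$ gives $\sup_t\|\pi_t-\psi_t\|_\infty\ge2$, however small $\delta$ is.
\end{exa}

\section{Asymptotic Inverses of Markov Kernels}\label{sec:inverse}

In place of averages we use the splitting
\begin{equation}\label{eq:split}
K=FU+R,\qquad F(s,j)=\cL(\cA_j)\inf_{\bar s\in\cA_j}\ts(\bar s|s),
\end{equation}
where $U(j,\cdot)$ is the uniform law on $\cA_j$. The infimum may be taken over a countable dense subset, so $F$ is measurable. The remainder $R$ is non-negative, and its density on $\Upsilon$ is at most $\lambda\delta$. Therefore
\begin{equation}\label{eq:res}
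|\pi_uR|\le\lambda\delta V+\tau_t\qquad(0\le u<t).
\end{equation}

A step taken through $FU$ is a \emph{regeneration}: it leaves the process uniformly distributed on a cell. The cells of successive regenerations form a chain with matrix $\sum_{\ell\ge0}UR^\ell F$. This censored chain makes no spurious transitions, but it counts $\ell+1$ steps of the process as one. For a nearly periodic process this destroys the phase. We would like to compensate by moving $\ell$ steps backwards in time. A Markov kernel rarely has an inverse, let alone a positive one, but the following substitute always exists.

\begin{thm}\label{thm:inv}
Let $(E,\beta)$ be a measure space with $\beta(E)\le m$, where $m\ge1$. Let $K(x,dy)=\kappa(x,y)\beta(dy)$ be a sub-Markov kernel with a jointly measurable density $0\le\kappa\le1$. There is a sub-Markov kernel $G$, with $G(x,\cdot)\le\beta$ for all $x$, such that
\[
\sum_{t\ge0}\|(I-GK)K^t\|\le\Gamma(m):=C_0m^{12},
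\]
where $C_0\ge1$ is an absolute constant. If $K$ is Markov, then $G$ can be chosen Markov.
\end{thm}

The proof has two parts. The first shows that the powers of $K$ become summable once all periods up to about $2m$ are filtered out. It uses a resolvent estimate in the spirit of the eigenvalue bounds of Dmitriev and Dynkin \cite{DD46}; resolvent conditions of this type are studied in \cite{BL24}. The second part runs the process for a random time whose conditional law, given the current state, is a mixture of translates of these filters. Such a time can be shifted by a multiple of the corresponding period at bounded total cost.

\medskip
\noindent\textbf{Example \ref{ex:wells} (continued).}
Exchange $g_-$ and $g_+$ in the definition of $\ts$, so that the process alternates between the two halves. Then $K^3=K$, and $G=K$ makes every term with $t\ge1$ vanish. Plain censoring corresponds to $G=I$, for which every term equals $2$.

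\section{Markov Chain Abstraction via State-Space Partitioning}\label{sec:abs}

\subsection{A General Reduction}

The next statement converts any splitting into a finite chain. Nothing is assumed about the time between regenerations.

\begin{prop}\label{prop:red}
Let $K=FU+R$ be a sub-Markov kernel on a measurable space $\cZ$. Here $F\ge0$ is a kernel from $\cZ$ to a finite set $E$, $U$ is a Markov kernel from $E$ to $\cZ$, and $R\ge0$. Suppose that $F(z,j)\le b_j$ for all $z,j$ and that $\sum_jb_j\le m$, where $m\ge1$. There is a sub-stochastic matrix $P$ on $E$, with $P_{ij}\le2b_j$, such that
\[
\bigl|\nu K^{t-1}F(j)-\nu FP^{t-1}(j)\bigr|\le Cm^{12}\,b_j\max_{0\le u<t}|\nu K^uR|
\]
for every sub-probability measure $\nu$, every $t\in\N$ and every $j\in E$.
\end{prop}

After a minor change to the splitting, the matrix is $P=\sum_\ell UR^\ell FG^\ell$, where $G$ is an asymptotic inverse of $P$ itself. The circularity is resolved by a fixed-point theorem.

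\subsection{One State per Cell}

\begin{thm}\label{thm:same}
Under Assumption~\ref{asm}, for every partition there is an abstraction without auxiliary states, with $P$ independent of $\pi_0$ and $p_1(j)=\pi_1(\cA_j)$, such that
\[
\sup_{\Upsilon}|\pi_t-\psi_t|\le Cm^{13}\bigl(\lambda\delta+\tau_t/V\bigr)\qquad\text{for all }t\in\N .
\]
Applied to the truncated process, this gives $\sup_{t\ge1}\|\mu_t-\psi_t\|_\infty\le Cm^{13}\lambda\delta$.
\end{thm}

We do not expect the exponent $13$ to be optimal. However, with this initialisation the constant must grow with $m$.

\begin{prop}\label{prop:lower}
Let $V\ge8$ and $1/\delta\ge V$ be integers, and divide $\cS=\Upsilon=[0,V]$ into intervals of length $\delta$. There is a Markov kernel with $\lambda=B=1$ with the following property. If $P$ does not depend on $\pi_0$ and $p_1$ depends only on the masses $\pi_1(\cA_j)$, then $\|\pi_2-\psi_2\|_\infty\ge(m-1)\lambda\delta/64$ for some initial state.
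\end{prop}

\subsection{The Optimal Constant}

The dependence on $m$ can be moved out of the error and into a few auxiliary states. These carry the small mass that has failed to regenerate, and a coarse partition is enough to track it.

Fix $0<\theta\le\frac12$. Suppose that the cells are grouped into disjoint blocks $\cD_1,\dots,\cD_{n_0}$ with $\lambda V\diam\cD_a\le\theta$. Put $m_*=m+V/\min_a\cL(\cD_a)$.

\begin{thm}\label{thm:sharp}
Under Assumption~\ref{asm}, for every $k\in\N$ there is an abstraction with $kn_0$ auxiliary states, with $P$ independent of $\pi_0$ and $p_1$ linear in $\pi_0$, such that on $\Upsilon$ and for all $t\in\N$,
\[
-e_t\le\pi_t-\psi_t\le\frac{\lambda\delta}{1-\theta}+e_t,
\qquad e_t=C(km_*)^{13}\bigl(\theta^k\lambda\delta+\tau_{t+k}/V\bigr).
\]
\end{thm}

A value $k=O(\log m_*)$ absorbs the polynomial factor in front of $\lambda\delta$. This gives our main improvement of \eqref{eq:old}.

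\begin{cor}\label{cor:sharp}
Let $\Upsilon\subset\cS\subset\R^d$, $\lambda>0$ and $0<\epsilon\le1$. There are $\delta_0>0$ and $n_{\mathfrak a}\in\N$, depending only on $\Upsilon$, $\lambda$ and $\epsilon$, with the following property. For every process satisfying Assumption~\ref{asm} and every partition with $\delta\le\delta_0$, some abstraction with at most $n_{\mathfrak a}$ auxiliary states satisfies
\[
-\epsilon\lambda\delta\le\mu_t-\psi_t\le(1+\epsilon)\lambda\delta\qquad\text{for all }t\in\N .
\]
In particular, $\|\pi_t-\psi_t\|_\infty\le\varepsilon_t+(1+\epsilon)\lambda\delta$ whenever $\|\pi_t-\mu_t\|_\infty\le\varepsilon_t$.
\end{cor}

\noindent\textbf{Example \ref{ex:wells} (continued).}
In the original example, $\pi_t=g_-$ has slope $\lambda$ on the first cell. For any piecewise constant $\psi_t$, the error $\pi_t-\psi_t$ therefore ranges over an interval of length $\lambda\delta$. So the length $(1+2\epsilon)\lambda\delta$ in Corollary~\ref{cor:sharp} is optimal up to $\epsilon$. Equivalently, $\psi_t+\lambda\delta/2$ has error at most $(\frac12+\epsilon)\lambda\delta$ at all times, and $\frac12$ cannot be improved even at one time.

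\section{Unbounded State Spaces}\label{sec:tight}

For light tails, Theorem~\ref{thm:sharp} already controls the untruncated density on the whole space.

\begin{exa}
Consider $s(t+1)=f(s(t))+w(t)$ in $\R^d$ with a bounded initial state. Let $f$ be measurable with $\|f(s)\|\le a\|s\|+b$ and $0\le a<1$. Let the noise be i.i.d., with a $\lambda$-Lipschitz density that decays exponentially. This density may vanish on open sets, so the process need not be irreducible or aperiodic.

The norm $\|s(t)\|$ is at most a constant plus $\sum_{u<t}a^{t-1-u}\|w(u)\|$, so it has an exponential moment bounded in $t$. Hence $\pi_t(\bar s)$ decays exponentially in $\|\bar s\|$, uniformly in $t\ge1$. Choose a cube $\Upsilon$ of side $O(\log(1/\delta))$ outside which all densities, and their integrals, are at most $\delta^2$. With $\theta=\frac13$ and cubic blocks, $m_*$ is polylogarithmic in $1/\delta$. For small $\delta$, Theorem~\ref{thm:sharp} then gives
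\[
\sup_{t\ge1}\|\pi_t-\psi_t\|_\infty\le2\lambda\delta
\quad\text{with}\quad O\bigl((\delta^{-1}\log(1/\delta))^d\bigr)\text{ states}.
\]
The constants depend on $f$ only through $a$ and $b$.
\end{exa}

For heavy tails, the term involving $\tau_t$ in Section~\ref{sec:abs} need not vanish as $\Upsilon$ grows. A different argument removes every condition on the rate of decay, at the price of a much larger chain.

\begin{thm}\label{thm:tight}
Let $\cS=\R^d$, let $K$ be Markov with $\ts(\cdot|s)$ $\lambda$-Lipschitz on $\R^d$ for every $s$, and let $|\pi_0|=1$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a function $h$, with $h(r)\to0$ as $r\to\infty$, such that $\pi_t(\{\|s\|>r\})\le h(r)$ for all $t\ge1$ and $r>0$.
\item[(ii)] For every $\epsilon>0$ there is an abstraction, on some partition of some bounded set, with $\sup_{t\ge1}\|\pi_t-\psi_t\|_{L^1(\R^d)}\le\epsilon$.
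\end{enumerate}
Under (i), the number of states in (ii) can be bounded in terms of $d$, $\lambda$, $h$ and $\epsilon$ only.
\end{thm}

The chain here is explicit. It records the cell of the next regeneration and the time left until then, reduced modulo a highly divisible integer.

\section{Higher-Order Approximation Schemes}\label{sec:high}

Let $K$ now be the truncated kernel on $\Upsilon$, and let $\Psi$ be a finite-dimensional space of bounded measurable functions on $\Upsilon$. Suppose that $K_0$ is a signed kernel with a jointly measurable density $t_0$ such that
\[
t_0(\cdot|s)\in\Psi,\qquad|\ts(\bar s|s)-t_0(\bar s|s)|\le\mathcal E\qquad(s,\bar s\in\Upsilon).
\]
The interpolation schemes of \cite[Sections 5 and 6]{SA15} provide such kernels. Their error bound for iterating $K_0$ is $\mathcal E$ times a geometric sum with $t$ terms. A corrected iteration in the same space avoids this sum.

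\begin{thm}\label{thm:high}
There is a signed kernel $\widehat K$ on $\Upsilon$, whose rows have densities in $\Psi$, such that for every $\mu_0$ the functions $\psi^{\mathfrak h}_t=\mu_0\widehat K^t\in\Psi$ satisfy
\[
\sup_{t\ge1}\|\mu_t-\psi_t^{\mathfrak h}\|_\infty\le Cm^{13}\mathcal E .
\]
If $V\mathcal E\le1/(4\Gamma(m))$, one can take $\widehat K=(I-RG)^{-1}K_0$, where $R=K-K_0$ and $G$ is given by Theorem~\ref{thm:inv} with $\beta=B\cL|_\Upsilon$.
\end{thm}

Each step multiplies a coefficient vector by a fixed matrix of order $\dim\Psi$. An interpolation scheme of order $r$ thus has error $O(\delta^r)$ uniformly in time.

\section{Application to the Probabilistic Invariance Problem}\label{sec:safe}

Let $\Upsilon\subset\R^d$ be a bounded safe set and let $\mu_0=\pi_0|_\Upsilon$. The probability of remaining in $\Upsilon$ at times $0,\dots,N$ is $p^N_{\pi_0}(\Upsilon)=|\mu_N|$. Both the forward and the backward bound in \cite[Section 7]{SA15} can diverge with $N$. The infinite-horizon analysis in \cite{TA14} depends on the absorbing subsets of the safe set. The following bound needs no information about these subsets.

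\begin{cor}\label{cor:safe}
The abstraction in Corollary~\ref{cor:sharp} can be chosen so that the probability $q^N$ of not being absorbed up to time $N$ satisfies
\[
|p^N_{\pi_0}(\Upsilon)-q^N|\le(1+\epsilon)\lambda\delta V
\qquad\text{for all }\pi_0\text{ and all }N\in\N\cup\{\infty\}.
\]
\end{cor}

\section{Conclusions}

The size of an abstraction of a Lipschitz Markov process need not depend on the horizon or on how the process mixes. On bounded regions the one-step error can be maintained for all time, and on $\R^d$ the only obstruction is escape of mass to infinity. For chains with one state per cell, initialised by cell masses, the best exponent of $m$ lies between $1$ and $13$, and we have not determined it. An efficient algorithm for the transition probabilities also remains to be found.

\begin{thebibliography}{99}\small
\bibitem{ADD11} A.~Abate, A.~D'Innocenzo, and M.~D. Di Benedetto. Approximate abstractions of stochastic hybrid systems. \emph{IEEE Trans. Automat. Control}, 56:2688--2694, 2011.
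\bibitem{AN78} K.~B. Athreya and P.~Ney. A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.}, 245:493--501, 1978.
\bibitem{BL24} O.~Bouabdillah and C.~Le Merdy. Polygonal functional calculus for operators with finite peripheral spectrum. \emph{Israel J. Math.}, 2024.
\bibitem{BD87} S.~Boyd and J.~Doyle. Comparison of peak and RMS gains for discrete-time systems. \emph{Systems Control Lett.}, 9:1--6, 1987.
\bibitem{DD46} N.~Dmitriev and E.~Dynkin. On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 10:167--184, 1946.
\bibitem{Dur70} P.~L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.
\bibitem{SA15} S.~Esmaeil Zadeh Soudjani and A.~Abate. Quantitative approximation of the probability distribution of a Markov process by formal abstractions. \emph{Log. Methods Comput. Sci.}, 11(3:8):1--29, 2015. arXiv:1504.00039.
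\bibitem{FAML25} E.~Figueiredo, S.~Adams, P.~Mohajerin Esfahani, and L.~Laurenti. Efficient uncertainty propagation with guarantees in Wasserstein distance. arXiv:2506.08689, 2025.
\bibitem{FPLL24} E.~Figueiredo, A.~Patane, M.~Lahijanian, and L.~Laurenti. Uncertainty propagation in stochastic systems via mixture models with error quantification. arXiv:2403.15626, 2024.
\bibitem{FL25} M.~Fornace and M.~Lindsey. An approximation theory for Markov chain compression. arXiv:2506.22918, 2025.
\bibitem{GZ25} P.~W. Glynn and Z.~Zheng. Approximation of Markov chain expectations and the key role of stationary distribution convergence. arXiv:2505.03168, 2025.
\bibitem{GL26} I.~Gracia and M.~Lahijanian. On the optimality of uncertain MDP abstractions. arXiv:2604.13377, 2026.
\bibitem{HL19} L.~Herv\'e and J.~Ledoux. State-discretization of $V$-geometrically ergodic Markov chains and convergence to the stationary distribution. arXiv:1910.03366, 2019.
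\bibitem{MS24} F.~Michel and M.~Siegle. Formal error bounds for the state space reduction of Markov chains. arXiv:2403.07618, 2024.
\bibitem{Mit05} A.~Yu. Mitrophanov. Sensitivity and convergence of uniformly ergodic Markov chains. \emph{J. Appl. Probab.}, 42:1003--1014, 2005.
\bibitem{Num78} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 43:309--318, 1978.
\bibitem{OS70} D.~Ornstein and L.~Sucheston. An operator theorem on $L_1$ convergence to zero with applications to Markov kernels. \emph{Ann. Math. Statist.}, 41:1631--1639, 1970.
\bibitem{S26} N.~Schmid, J.~Miller, T.~Zeller, M.~Fochesato, T.~Sutter, and J.~Lygeros. Joint chance constrained safe-optimal control. arXiv:2606.30829, 2026.
\bibitem{Sim05} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd edition. Amer. Math. Soc., 2005.
\bibitem{Spi91} M.~N. Spijker. On a conjecture by LeVeque and Trefethen related to the Kreiss matrix theorem. \emph{BIT}, 31:551--555, 1991.
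\bibitem{TA14} I.~Tkachev and A.~Abate. Characterization and computation of infinite-horizon specifications over Markov processes. \emph{Theoret. Comput. Sci.}, 515:1--18, 2014.
\bibitem{ZL96} Y.~Q. Zhao and D.~Liu. The censored Markov chain and the best augmentation. \emph{J. Appl. Probab.}, 33:623--629, 1996.
\end{thebibliography}

\appendix
\section{Proof of Statements}\label{app}

\subsection{The Asymptotic Inverse}

We first adapt to trace class operators the inequalities of Spijker \cite{Spi91} and of Boyd and Doyle \cite{BD87} for rational functions. We use two classical facts.
\begin{itemize}
\item If $Q$ is trace class with eigenvalues $\xi_i$, then $\sum_i|\xi_i|\le\|Q\|_{\rm tr}$. The Fredholm determinant is multiplicative, and $\det(I-zQ)=\prod_i(1-z\xi_i)$ \cite[Chapters 1 and 3]{Sim05}.
\item Hardy's inequality: $\sum_t|g_t|/(t+1)\le\pi\|g\|_{H^1}$ for $g=\sum_tg_tz^t$, where the circle has measure one \cite[Chapter 3]{Dur70}.
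\end{itemize}

\begin{lem}\label{lem:trace}
Let $Q$ be a trace class operator on a complex Hilbert space, and let $u,v$ be vectors. Suppose that $\phi(z)=\sum_{t\ge0}\langle Q^tv,u\rangle z^{t+1}$ converges and satisfies $|\phi(z)|\le A$ for $|z|<1$, where $A>0$. Then
\[
\sum_{t\ge0}|\langle Q^tv,u\rangle|\le\pi\bigl(16A\|Q\|_{\rm tr}+4\|u\|\|v\|\bigr).
\]
\end{lem}

\begin{proof}
For $|c|=1/(2A)$ put $Q_c=Q+c\langle\cdot,u\rangle v$. Then $1-c\phi(z)=\det(I-zQ_c)/\det(I-zQ)$, first for small $z$ and then by continuation. So $\phi$ is meromorphic in the plane. Being bounded in the disc, it has no pole on the unit circle. If $\xi_i'$ are the eigenvalues of $Q_c$, logarithmic differentiation gives
\[
\frac{cz\phi'(z)}{1-c\phi(z)}=\sum_i\frac{\xi_i'z}{1-\xi_i'z}-\sum_i\frac{\xi_iz}{1-\xi_iz}.
\]
On $|z|=1$ we have $\re\frac{\xi z}{1-\xi z}=\frac12\bigl(\frac{1-|\xi|^2}{|1-\xi z|^2}-1\bigr)$, whose modulus has mean at most $1$. For $|\xi|\le\frac12$ the modulus is at most $2|\xi|$ pointwise. Hence the mean is at most $2|\xi|$ for every $\xi$, and
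\[
\int_{|z|=1}\Bigl|\re\frac{cz\phi'(z)}{1-c\phi(z)}\Bigr|\frac{|dz|}{2\pi}\le4\|Q\|_{\rm tr}+\frac{\|u\|\|v\|}{A}.
\]
For fixed $z$, regard the real part as a function of $\arg c$. Its first Fourier coefficient is $z\phi'(z)/(4A)$, so the mean of its modulus is at least $|\phi'(z)|/(4A)$. Averaging over $c$ gives $\|\phi'\|_{H^1}\le16A\|Q\|_{\rm tr}+4\|u\|\|v\|$. Now apply Hardy's inequality to $\phi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We may assume that $K$ is Markov. Otherwise add an absorbing point of $\beta$-mass one, and afterwards restrict $G$ to $E$; the bound is inherited because the extended kernel preserves the functions that vanish at the new point. We may also round $m$ up to an integer. Put $M=2m$, $N=M(M-1)/2$, and
\[
w(z)=\prod_{q=2}^M\frac{1+z+\dots+z^{q-1}}q=\sum_{j=0}^Nw_jz^j,\qquad
f_p(z)=\frac{1-z^p}{p}\,w(z^p)\quad(p\in\N_M).
\]
The coefficients $w_j$ are non-negative and sum to one.

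\smallskip
\emph{Step 1: a packing inequality.}
Let $e$ be a measurable map from $E$ to a separable Hilbert space. Let $c_1,\dots,c_M$ be points at mutual distance at least $\rho$, and let $t_1,\dots,t_M\ge1$. Then for every $x$,
\begin{equation}\label{eq:pack}
\sum_{r=1}^M\int\|e(y)-c_r\|^2K^{t_r}(x,dy)\ge m\rho^2/4 .
\end{equation}
Indeed, the sets $E_r=\{\|e-c_r\|<\rho/2\}$ are disjoint and $K^{t_r}(x,\cdot)\le\beta$. So $\sum_rK^{t_r}(x,E_r)\le m$, and the complements carry total mass at least $M-m=m$.

\smallskip
\emph{Step 2: a resolvent bound.}
We claim that
\begin{equation}\label{eq:resolvent}
\|f_p(K)(I-zK)^{-1}\|\le Cm^2\qquad(|z|<1,\ p\in\N_M).
\end{equation}
Let $\zeta=e^{2\pi i\vartheta}$, $\|v\|_\infty=1$ and $\gamma=\|v-\zeta Kv\|_\infty$. Then $\|K^tv-\zeta^{-t}v\|_\infty\le t\gamma$. Let $q\in\N_M$ minimise the distance $\Delta$ from $q\vartheta$ to $\mathbb Z$. We first show that
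\begin{equation}\label{eq:angle}
\Delta/q\le16m^2\gamma .
\end{equation}
Assume $\Delta>0$. By Dirichlet's theorem $\Delta<1/M$, so $h=\lfloor1/(M\Delta)\rfloor$ satisfies $1/(2M)\le h\Delta\le1/M$. The times $t_r=rhq$, $r\in\N_M$, are at most $q/\Delta$, and the points $\zeta^{-t_r}$ are at mutual distance at least $2/M=1/m$. For $v(x)\ne0$ and $c_r=\zeta^{-t_r}v(x)/|v(x)|$,
\[
\int|v(y)-c_r|^2K^{t_r}(x,dy)\le2-2\re\bigl(\bar c_rK^{t_r}v(x)\bigr)\le2\bigl(1-|v(x)|+t_r\gamma\bigr).
\]
Apply \eqref{eq:pack} and let $|v(x)|\to1$. This gives $1/(4m)\le4m\gamma q/\Delta$, which is \eqref{eq:angle}.

Combine $1-z^p$ with the factor of $w(z^p)$ indexed by $q$, or with no factor if $q=1$. This shows that
\[
|f_p(\bar\zeta)|\le\frac{|1-\zeta^{pq}|}{pq}\le\frac{2\pi\Delta}{q}.
\]
Using the factor indexed by $M$ instead, we see that the coefficients $f_{p,j}$ of $f_p$ satisfy $\sum_j|f_{p,j}|\le2/(pM)\le1$. The degree is $p(N+1)\le pM^2/2$, so $\sum_jj|f_{p,j}|\le M$. Hence
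\[
\|f_p(K)v\|_\infty\le|f_p(\bar\zeta)|+M\gamma\le Cm^2\gamma .
\]
Finally, for $z=|z|\zeta$ in the disc, $\gamma\le\|v-zKv\|_\infty+1-|z|\le2\|v-zKv\|_\infty$. This proves \eqref{eq:resolvent}.

\smallskip
\emph{Step 3: summability.}
The sequence $\alpha_t=\max_{p\le M}\|f_p(K)K^t\|$ is non-increasing. We show that
\begin{equation}\label{eq:alpha}
\sum_{t\ge0}\alpha_t\le Cm^6 .
\end{equation}
On $L^2(\beta)$ the squared Hilbert--Schmidt norm of $K$ is $\iint\kappa^2\le\iint\kappa\le m$. So $Q=K^2$ satisfies $\|Q\|_{\rm tr}\le m$. Fix $p,x,y$ and take $u=\kappa(x,\cdot)$ and $v=f_p(K)\kappa(\cdot,y)$. Then $\|u\|_2\le1$ and $\|v\|_2\le\sqrt m$, and $g_t(x,y)=\langle Q^tv,u\rangle$ is the density of $f_p(K)K^{2t+2}$.

We have $\int u\,d\beta=1$, $\|\kappa(\cdot,y)\|_\infty\le1$ and $2(I-z^2K^2)^{-1}=(I-zK)^{-1}+(I+zK)^{-1}$. By \eqref{eq:resolvent}, Lemma~\ref{lem:trace} applies with $A=Cm^2$. Thus $\sum_t|g_t(x,y)|\le Cm^3$, and
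\[
\sum_t\|f_p(K)K^{2t+3}\|\le\sum_t\iint|g_t|\,d\beta\,d\beta\le Cm^5 .
\]
The norms $\|f_p(K)K^t\|$ are non-increasing and at most one, so their full sum is also at most $Cm^5$. Summing over $p$ gives \eqref{eq:alpha}.

\smallskip
\emph{Step 4: arithmetic progressions of times.}
Put $T=(30mN)^2$, so that $M\le T\le Cm^6$. Let $\omega_k=(T-|k-T|)_+/T^2$ for $k\in\mathbb Z$. These weights sum to one, vanish unless $1\le k<2T$, and satisfy $\omega_k\le1/T$ and $|\omega_k-\omega_{k+r}|\le r/T^2$.

Let $\kappa_k\le1$ be the density of $K^k$ for $k\ge1$, and set $\kappa_k=0$ for $k\le0$. Fix $x$. Define $a_y\in\ell^2(\mathbb Z)$ by $a_y(k)=\omega_k\kappa_k(x,y)$, so that $\int\|a_y\|_1\beta(dy)=1$. Let $S$ be the shift, $(Sa)(k)=a(k+1)$. For $r\in\N_M$, the Chapman--Kolmogorov equation gives
\[
\int a_y\,\kappa_r(y,z)\beta(dy)=S^ra_z+b_z,\qquad b_z(k)=(\omega_k-\omega_{k+r})\kappa_{k+r}(x,z).
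\]
By Cauchy--Schwarz, $\int\bigl(\sum_{k\le3T}\kappa_k(x,y)^2\bigr)^{1/2}\beta(dy)\le\sqrt{3mT}$. With $J=\sqrt{3m/T}$ it follows that
\[
\int\|a_y\|_2\,\beta(dy)\le J,\qquad\int\|b_z\|_2\,\beta(dz)\le rJ/T .
\]
Let $e_y=a_y/\|a_y\|_2$, or a fixed unit vector if $a_y=0$. Expanding the square,
\begin{align*}
&\iint\|a_y\|_2\,\|e_y-S^re_z\|_2^2\,K^r(y,dz)\beta(dy)\\
&\qquad=2\int\|a_y\|_2\,\beta(dy)-2\int\langle S^ra_z+b_z,S^re_z\rangle\,\beta(dz)\le2rJ/T .
\end{align*}
Let $p=p(x,y)$ be the least minimiser of $\|S^pe_y-e_y\|_2$ in $\N_M$, and let $\rho_y$ be the minimum. Sum over $r$ and apply \eqref{eq:pack} with starting point $y$ and $c_r=S^{-r}e_y$. As $M(M+1)\le6m^2$, we obtain $\int\|a_y\|_2\rho_y^2\,\beta(dy)\le24mJ/T$. The vector $S^pa_y-a_y$ has at most $3T$ non-zero entries, so Cauchy--Schwarz yields
\[
\int\|S^{p(x,y)}a_y-a_y\|_1\,\beta(dy)\le\sqrt{3T}\,\sqrt{J\cdot24mJ/T}\le\frac{15m}{\sqrt T}=\frac1{2N}.
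\]
All these objects are jointly measurable in $(x,y)$. Define the kernels
\begin{align*}
H_{l,p}(x,dy)&=\one\{p(x,y)=p\}\,\min_{0\le j\le N}a_y(l-jp)\;\beta(dy),\\
D_k&=\omega_kK^k-\sum_{p,j}w_jH_{k+jp,p}\qquad(k\ge1).
\end{align*}
Note that $H_{l,p}=0$ unless $Np<l<2T$. The minimum defining $H_{k+jp,p}$ includes $a_y(k)$, so $0\le D_k\le\omega_kK^k$. Put $H=\sum H_{l,p}$ and $D=\sum D_k$. Then $H+D$ is Markov. Since
\[
\sum_l\min_{0\le j\le N}a_y(l-jp)\ge\|a_y\|_1-N\|S^pa_y-a_y\|_1 ,
\]
every row of $H$ has mass at least $\frac12$. Hence $\|D\|\le\frac12$. For $t\ge2T$,
\begin{equation}\label{eq:expand}
K^t=\sum_k\omega_kK^kK^{t-k}=\sum_{l,p}H_{l,p}\,w(K^p)K^{t-l}+\sum_kD_kK^{t-k}.
\end{equation}

\emph{Step 5: the kernel $G$.}
For $i\ge0$ let
\[
H^{(i)}_{L,p}=\sum_{k_1+\dots+k_i+l=L}D_{k_1}\cdots D_{k_i}H_{l,p}.
\]
This non-negative kernel vanishes for $L>2T(i+1)$, and $\sum_{L,p}H^{(i)}_{L,p}=D^iH$ has norm at most $2^{-i}$. Let $r=r(L,p)\in\N_p$ be such that $p$ divides $L+r+1$, and set
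\[
G=\sum_{i,L,p}H^{(i)}_{L,p}\,w(K^p)K^{r(L,p)} .
\]
This kernel is Markov because $H\one=\one-D\one$. Its rows are dominated by $\beta$ because $r\ge1$.

Fix $t\ge0$ and let $h=\lfloor t/(2T)\rfloor$. Applying \eqref{eq:expand} $h$ times expresses $K^t$ as $\sum_{i<h}\sum_{L,p}H^{(i)}_{L,p}w(K^p)K^{t-L}$ plus a remainder of norm at most $2^{-h}$. The terms of $G$ with $i\ge h$ also have total norm at most $2^{-h}$. For $i<h$ and $L\le2T(i+1)$,
\[
w(K^p)\bigl(K^{t-L}-K^{t+r+1}\bigr)=p\sum_{0\le j<(L+r+1)/p}f_p(K)K^{t-L+jp}
\]
has norm at most $(L+r+1)\alpha_{t-L}\le4T(i+1)\alpha_{t-2T(i+1)}$. Therefore
\[
\|K^t-GK^{t+1}\|\le2^{1-h}+4T\sum_{i<h}2^{-i}(i+1)\,\alpha_{t-2T(i+1)} .
\]
The sum over $t$ is at most $8T+16T\sum_t\alpha_t$, which is at most $Cm^{12}$ by \eqref{eq:alpha}.
\end{proof}

\subsection{The Abstractions}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Let $F'(z,\cdot)=F(z,\cdot)$ if $R\one(z)\le\frac12$, and $F'(z,\cdot)=0$ otherwise. Put $R'=K-F'U$, so that $0\le R'\one\le2R\one$. Let $\mathcal C$ be the compact convex set of sub-stochastic matrices $G$ on $E$ with $G_{ij}\le2b_j$. For $G\in\mathcal C$ define
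\[
\Phi_G=\sum_{\ell\ge0}(R')^\ell F'G^\ell,\qquad P_G=U\Phi_G .
\]
Since $F'\one\le\one-R'\one$, we have $\sum_\ell(R')^\ell F'\one\le\one$. So $\Phi_G$ is sub-Markov, and $P_G$ is continuous in $G$ by dominated convergence. Moreover
\[
\Phi_G=F'+R'\Phi_GG,\qquad 0\le(R'\Phi_GG)(z,j)\le2b_j\,R'\one(z).
\]
Treating the cases $R\one(z)\le\frac12$ and $R\one(z)>\frac12$ separately, we find that $\Phi_G(z,j)\le2b_j$ and
\begin{equation}\label{eq:PhiF}
|\Phi_G(z,j)-F(z,j)|\le4b_jR\one(z),\qquad\sum_j|\Phi_G(z,j)-F(z,j)|\le4R\one(z).
\end{equation}
In particular $P_G\in\mathcal C$.

Assign to $G$ the set of all $G'\in\mathcal C$ with $\sum_t\|(I-G'P_G)P_G^t\|\le\Gamma(2m)$. This set is convex. It is non-empty by Theorem~\ref{thm:inv} with $\beta(\{j\})=2b_j$. The assignment has a closed graph, because each partial sum is continuous in $(G,G')$. Kakutani's fixed-point theorem gives a matrix $G$ that belongs to its own set. Write $\Phi=\Phi_G$ and $P=P_G$.

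We have $K\Phi=F'P+R'\Phi$ and $\Phi P=F'P+R'\Phi GP$. Subtracting and telescoping,
\[
K^{t-1}\Phi-\Phi P^{t-1}=\sum_{u=0}^{t-2}K^uR'\,\Phi(I-GP)P^{t-2-u}.
\]
The entries in column $j$ of $\Phi(I-GP)P^r$ have modulus at most $2b_j$ for $r=0$, and at most $2b_j\|(I-GP)P^{r-1}\|$ for $r\ge1$. With $\rho=\max_{u<t}|\nu K^uR|$ we get
\[
|\nu K^{t-1}\Phi(j)-\nu\Phi P^{t-1}(j)|\le4b_j\rho\,(1+\Gamma(2m)).
\]
For $t\ge2$, replacing $\Phi$ by $F$ in the two terms costs at most $4b_j\rho+8b_j\rho$, by \eqref{eq:PhiF}. For $t=1$ the statement is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
Apply Proposition~\ref{prop:red} to \eqref{eq:split}, with $b_j=B\cL(\cA_j)$ and $\nu=\pi_0$. For $t=1$ the error is at most $\lambda\delta$. Let $t\ge2$. Since $\|p_1-\pi_0F\|_1\le\lambda\delta V$, we have $|p_t(j)-\pi_0FP^{t-1}(j)|\le2b_j\lambda\delta V$. Together with \eqref{eq:res}, this gives
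\[
|p_t(j)-\pi_{t-1}F(j)|\le Cm^{12}B\cL(\cA_j)(\lambda\delta V+\tau_t).
\]
On $\cA_j$ we have $0\le\pi_t-\pi_{t-1}F(j)/\cL(\cA_j)\le\lambda\delta$. The claim follows from $BV\le m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $g_1$ and $g_2$ be the tents with slopes $\pm1$ on $[0,2]$ and $[2,4]$. Let $c_1$ be the sum of the tents with slopes $\pm1$ on the left halves of the cells in $[4,V]$, and define $c_2$ likewise on the right halves. Both have integral $\eta=(V-4)\delta/16$, and $V\delta/32\le\eta\le1$.

For the two points $s=i\in\{1,2\}$ set $\ts(\cdot|s)=c_i+(1-\eta)g_1$. Set $\ts(\cdot|s)=g_2$ when $s$ is in the right half of a cell in $[4,V]$, and $\ts(\cdot|s)=g_1$ for all other $s$. The initial states $1$ and $2$ give the same cell masses at time $1$, and hence the same $\psi_2$. Their densities at time $2$ are $g_1$ and $(1-\eta)g_1+\eta g_2$, which differ by $\eta$ at $\bar s=3$. One of the two errors is therefore at least $\eta/2\ge V\delta/64$.
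\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\eta=\lambda\delta V$. Let $K=F_0U_0+R_0$ be the splitting \eqref{eq:split} for the blocks, so that $R_0$ has density at most $\theta/V$ on $\Upsilon$. Write $U_0=WU$, where $W(a,j)=\cL(\cA_j)/\cL(\cD_a)$ if $\cA_j\subset\cD_a$, and $W(a,j)=0$ otherwise.

\smallskip
\emph{An exact decomposition.}
Define vectors $x_t$ on $\N_n$ and measures $y_t$ on $\cS$ by $x_1=\pi_0F$, $y_1=\pi_0R$ and
\[
x_{t+1}=x_tUF+y_tF_0W,\qquad y_{t+1}=x_tUR+y_tR_0 .
\]
By induction $\pi_t=x_tU+y_t$, also pointwise for the densities. With $y_0=0$, the density of $y_t$ on $\Upsilon$ is at most $\lambda\delta+\theta|y_{t-1}|/V$, and its mass outside $\Upsilon$ is at most $\tau_t$. Thus $|y_t|\le\eta+\theta|y_{t-1}|+\tau_t$. It follows that
\begin{equation}\label{eq:y}
|y_t|\le\frac{\eta+\tau_t}{1-\theta},\qquad
0\le\pi_t-\frac{x_t(j)}{\cL(\cA_j)}\le\frac{\lambda\delta}{1-\theta}+\frac{\tau_t}{V}\quad\text{on }\cA_j .
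\end{equation}

\emph{A countdown chain.}
Let $\cZ$ be the disjoint union of $\cS$, $\N_n$ and $\N_{n_0}\times\N$. The state $(a,r)$ means that the next regeneration occurs in block $a$ after exactly $r$ steps. Define a kernel $\widetilde K$ on $\cZ$ as follows. For $s\in\cS$ let
\[
\widetilde K(s,j)=F(s,j),\qquad\widetilde K(s,(a,r))=RR_0^{r-1}F_0(s,a).
\]
For $i\in\N_n$ let $\widetilde K(i,\cdot)=\int U(i,ds)\widetilde K(s,\cdot)$. The state $(a,r)$ moves to $(a,r-1)$ if $r\ge2$, and $(a,1)$ moves to $j$ with probability $W(a,j)$. This kernel is sub-Markov, since $\sum_rR_0^{r-1}F_0\one\le\one$. The recursion for $(x_t,y_t)$ shows that $\xi_t=\pi_0\widetilde K^t$ is given, for $t\ge1$, by
\[
\xi_t(j)=x_t(j),\qquad\xi_t(a,r)=y_tR_0^{r-1}F_0(a).
\]
Let $E=\N_n\sqcup(\N_{n_0}\times\N_k)$. Since $y_tR_0^{r+1}\le\pi_{t+r+1}$, we have $|y_tR_0^{r+1}|\le\theta|y_tR_0^r|+\tau_{t+k}$ for $r<k$. With \eqref{eq:y} this gives
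\[
\xi_t(\cZ\setminus E)\le|y_tR_0^k|\le2\theta^k\eta+2\tau_{t+k}.
\]

\emph{Reduction to $E$.}
Apply Proposition~\ref{prop:red} to $\widetilde K$, split into its transitions into $E$ and its transitions into $\cZ\setminus E$, with the inclusion of $E$ in the role of $U$. We may take $b_j=m_*\cL(\cA_j)/V$ for the cells and $b_j=1$ for the auxiliary states. As $n_0\le m_*$, these sum to at most $(k+1)m_*$. Set $p_1=\xi_1|_E$. Then
\[
|\xi_t(j)-p_t(j)|\le C(km_*)^{12}\,b_j\,(\theta^k\eta+\tau_{t+k})\qquad(j\in E).
\]
Dividing by $\cL(\cA_j)$ for $j\in\N_n$ and using \eqref{eq:y} proves the theorem. Summing over $E$ instead shows that, for a large enough constant in $e_t$,
\begin{equation}\label{eq:mass}
\bigl|\xi_t(E)-|p_t|\bigr|\le Ve_t .
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:sharp} and \ref{cor:safe}]
Take $B=1/V+\lambda\diam\Upsilon$, $\theta=\epsilon/3$, $r=\theta/(3\lambda V)$ and $\delta_0=r/4$. Let $z_1,\dots,z_{n_0}$ be a maximal $r$-separated subset of the compact support of $\cL|_\Upsilon$.

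A cell meets at most one of the balls of radius $r/4$ about these points. If it meets one, assign it to that centre. Otherwise assign it to a centre within distance $r$ of one of its points; such a centre exists because the cell has positive volume. The resulting blocks have diameter at most $3r$. Each contains the part of $\Upsilon$ in its ball, and this part has positive volume. So $m_*$ is bounded in terms of $\Upsilon$, $\lambda$ and $\epsilon$, uniformly over partitions.

Apply Theorem~\ref{thm:sharp} to the truncated process. Since $\theta^k\le\epsilon3^{-k}$, some $k=O(\log m_*)$ gives $e_t\le\epsilon\lambda\delta/2$. Also $1/(1-\theta)\le1+\epsilon/2$. This proves Corollary~\ref{cor:sharp}.

Next, $|x_N|\le\xi_N(E)\le|x_N|+|y_N|=|\mu_N|$ and $q^N=|p_N|$. So \eqref{eq:y} and \eqref{eq:mass} give Corollary~\ref{cor:safe} for finite $N$. Both probabilities decrease to their infinite-horizon values as $N\to\infty$.
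\end{proof}

\subsection{Tight Processes}

The next lemma is a quantitative relative of the zero--two law \cite{OS70}.

\begin{lem}\label{lem:slow}
Let $(X_u)_{u\ge1}$ be a Markov chain on a countable set, with matrix $Q$ and laws $\nu_u$. Let $E$ be a set of $n$ states and put $L=(2n)!$. If $\sum_{u\le t}\mathbb P(X_u\notin E)\le\epsilon t$, then for integers $1\le j\le t/(4n)$,
\[
\|\nu_{t+jL}-\nu_t\|_1\le8\epsilon+4n(L+1)\sqrt{2j/t}.
\]
\end{lem}

\begin{proof}
Let $f$ be real with $|f|\le1$. For $0\le k\le L$, the process $Y^k_u=(Q^{t+kj-u}f)(X_u)$, $1\le u\le t$, is a martingale bounded by one, with mean $\nu_{t+kj}f$. For $1\le u\le\lceil t/2\rceil$ put
\[
O_u=\sum_{k=0}^L\sum_{i=0}^{2n-1}\bigl|Y^k_{u+(i+1)j}-Y^k_{u+ij}\bigr| .
\]
Suppose that two of $X_u,X_{u+j},\dots,X_{u+2nj}$ coincide, say $X_v=X_{v+pj}$ with $1\le p\le2n$. Then $Y^k_v=Y^{k+p}_{v+pj}$ for $0\le k\le L-p$. Chaining these identities over $k=0,p,\dots,L-p$ gives $|Y^0_u-Y^L_u|\le2O_u$. If no two coincide, at least $n+1$ of these states lie outside $E$. Hence
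\[
|\nu_tf-\nu_{t+jL}f|\le2\,\mathbb EO_u+\frac2{n+1}\sum_{i=0}^{2n}\mathbb P(X_{u+ij}\notin E).
\]
Average over $u$. The last term contributes at most $8\epsilon$. By orthogonality of martingale increments, $\sum_u\mathbb E|Y^k_{u+(i+1)j}-Y^k_{u+ij}|^2\le j$ for each $k$ and $i$. So the average of $\mathbb EO_u$ is at most $2n(L+1)\sqrt{2j/t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Since $\psi_t$ vanishes outside a fixed bounded set, (ii) implies (i).

Assume (i). By \eqref{eq:res}, there is a cube with a grid of $n$ cells for which $|\pi_uR|\le\epsilon$ for all $u\ge0$. Let $L=(2n)!$, and choose $0<\sigma\le1/(4n)$ with $4n(L+1)\sqrt{2\sigma}\le\epsilon$. Then choose a larger cube, with a grid that refines and extends the first, for which the bound in \eqref{eq:res} is at most $\sigma\epsilon$. All these choices depend only on $d$, $\lambda$, $h$ and $\epsilon$.

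The lower step kernel of the second grid exceeds $FU$ by a non-negative step kernel. So $K=F'U'+R'$, where the index set $E'$ consists of $\N_n$ and the cells of the second grid, $F'$ and $U'$ agree with $F$ and $U$ on $\N_n$, and $|\pi_uR'|\le\sigma\epsilon$ for all $u$.

Let $Z$ be the following chain on $E'\times\{0,1,\dots\}$. It moves from $(j,r)$ to $(j,r-1)$ for $r\ge1$, and from $(i,0)$ to $(j,r)$ with probability $U'(R')^rF'(i,j)$. Its law at time $1$ is $\pi_0(R')^rF'(j)$, and all missing mass goes to an absorbing state. By induction, its law at time $t$ is $\xi_t(j,r)=\pi_{t-1}(R')^rF'(j)$. With $E=\N_n\times\{0\}$ we therefore have
\[
\mathbb P(Z_t\notin E)\le\epsilon,\qquad\mathbb P(Z_t\notin E'\times\{0\})\le\sigma\epsilon .
\]

From each countdown $(j,r),(j,r-1),\dots,(j,0)$ delete the first $L\lfloor r/L\rfloor$ entries. The resulting process $Z'$ is a Markov chain with $L|E'|+1$ states: it follows the same rules, with each new counter reduced modulo $L$. We take $Z'$ as the abstraction, with cell states $E$, and denote its laws by $\xi'_t$.

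No visit to $E$ is deleted, so $Z'$ visits $E$ at least as often as $Z$ during $[1,t]$. Lemma~\ref{lem:slow} thus applies to both chains. Put $J=\lceil\sigma t/L\rceil$. Then $\xi_t$ is within $9\epsilon$ of $J^{-1}\sum_{0\le j<J}\xi_{t+jL}$ in $\ell^1$, and the same holds for $\xi'$.

It remains to compare the two averages. We have $Z'_u=Z_{u+D_u}$, where $D_u\ge0$ is non-decreasing and divisible by $L$. The number $\min(D_{2t},2t)$ is at most the number of deleted times in $[1,4t]$, so its expectation is at most $4\sigma\epsilon t$. The times $t+jL+D_{t+jL}$, $0\le j<J$, are distinct. All but at most $\min(J,D_{2t}/L)$ of them lie in $\{t+jL:0\le j<J\}$. Hence the two averages differ in $\ell^1$ by at most
\[
2\,\mathbb E\min\Bigl(1,\frac{D_{2t}}{JL}\Bigr)\le\frac{2\,\mathbb E\min(D_{2t},2t)}{\sigma t}\le8\epsilon .
\]
So $\|\xi_t-\xi'_t\|_1\le26\epsilon$. Finally, $\xi_t|_E=\pi_{t-1}F$ and $|\pi_{t-1}R|\le\epsilon$, which gives $\|\pi_t-\psi_t\|_{L^1}\le27\epsilon$. Rescaling $\epsilon$ completes the proof.
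\end{proof}

\subsection{Higher-Order Schemes}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Put $\eta=V\mathcal E$ and $\Gamma=\Gamma(m)$, so that $\|R\|\le\eta$. If $\eta>1/(4\Gamma)$, take $\widehat K=0$; the error is then at most $B\le4\Gamma m\mathcal E$. Otherwise
\[
K-\widehat K=(I-RG)^{-1}R\,(I-GK),\qquad\text{so}\qquad\sum_{t\ge0}\|(K-\widehat K)K^t\|\le2\Gamma\eta\le\tfrac12 .
\]
Use $K^t-\widehat K^t=\sum_{u<t}\widehat K^u(K-\widehat K)K^{t-1-u}$ and induct on $t$. This gives $\|\widehat K^t\|\le2$ and $\|K^t-\widehat K^t\|\le4\Gamma\eta$ for all $t$.

The density of $K-\widehat K=(I-RG)^{-1}(R-RGK)$ has modulus at most $2(\mathcal E+\eta B)=2m\mathcal E$. From
\[
K^t-\widehat K^t=(K^{t-1}-\widehat K^{t-1})K+\widehat K^{t-1}(K-\widehat K)
\]
we conclude that $\|\mu_t-\psi^{\mathfrak h}_t\|_\infty\le4\Gamma\eta B+4m\mathcal E\le Cm^{13}\mathcal E$.
\end{proof}

\end{document}
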